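\documentclass[envcountreset]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dkmin}{\emph{d-k-min-wise}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\RANK}{\mathit{RANK}}

\numberwithin{lemma}{section}
\numberwithin{theorem}{section}
\numberwithin{definition}{section}

\begin{document}

\title{A Short Proof for \dkmin{} Independent Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 2011 Feigenblat, Porat and Shiftan \cite{FPS} introduced \dkmin{} independent hashing. It asks that any $d$ keys of a set lie among the $k$ keys of smallest hash value with the same probability as under a random order, up to a factor $1\pm\epsilon$. Their main theorem states that $(3d+2)$-wise independence is enough once $k$ is of order $d/\epsilon^2$. Their preprint writes out the argument only for $d=2$.

We give a short, self-contained proof for all $d$, with absolute constants. After conditioning on the hash values of the $d$ keys, the case $d=2$ takes one moment bound and one integral. The general case also takes an induction of a few lines and one explicit polynomial.
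\end{abstract}

\section{Introduction}
Algorithms that hash their input are easiest to analyse when the hash function is fully random, but such a function is too large to store. The usual substitute is an $l$-wise independent family, which imitates a random function on any $l$ keys. One must then determine how large $l$ has to be for the task at hand.

The task here is sampling by smallest hash values, as used to estimate the similarity of sets \cite{BCFM}. A family is {\bf approximately min-wise independent} if every key $x$ of every set $X$ satisfies
\[
\Pr[\min h(X)=h(x)]=\frac{1\pm\epsilon}{|X|}.
\]
Indyk \cite{Indyk} showed that $O(\log\frac1\epsilon)$-wise independence suffices, and P\v{a}tra\c{s}cu and Thorup \cite{PT} showed that it is needed. Feigenblat, Porat and Shiftan \cite{FPSsoda} extended the notion to the event that $k$ given keys receive the $k$ smallest values. For this extension, Chen, Huang, Li and Wang \cite{CHLW} recently proved that the right degree of independence is $\Theta(k+\log\frac1\epsilon)$.

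A family is {\bf approximately \dkmin{} independent} \cite{FPS} if any $d$ out of $n$ keys satisfy
\[
\Pr[\text{all $d$ keys are among the $k$ smallest}]=(1\pm\epsilon)\binom kd\Big/\binom nd .
\]
The main theorem of \cite{FPS} says that, for suitable constants $c$ and $c'$, every $l$-wise independent family has this property when $d\le k/c'$ and
\begin{equation}\label{eq:source}
l\ge 3d+2,\qquad k>d-1+2\cdot 8^{2/l}\,(6l)^{1+1/l}\,\frac{c^2}{\epsilon^2}.
\end{equation}
So the independence need not grow with $1/\epsilon$, and $k=O(d/\epsilon^2)$ is enough.

The argument in \cite{FPS} cuts the range into many blocks, bounds the probability that an order statistic falls in each, and estimates two telescoping sums. It is carried out for $d=2$, and the general case is deferred. A conference version \cite{FPSconf} announces the case $d=2$, and there is also a journal version \cite{FPSjour}. We have seen only the abstracts of these two, so our comparisons are with \cite{FPS}. Thorup \cite{Thorup} gave a much simpler analysis of bottom-$k$ sampling that needs only $2$-wise independence. It controls the error of frequency estimates, but does not give a $1\pm\epsilon$ estimate of the probability above.

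\subsection{Our Contribution}
We prove the theorem for every $d$, with $c=100$ and no separate condition $d\le k/c'$. The proof covers the finite range $[u]$, ties included.

We fix the hash values of the $d$ keys and count the other keys that hash below the largest of them. This count has the same first $2d+2$ moments as a binomial variable. If its mean is far from $k-d$, Markov's inequality settles the comparison. For fixed $d$, the event that the mean is close to $k-d$ is rare enough to discard. This is the whole argument for $d=2$. It uses no telescoping sums, and gives the upper and lower bounds together.

The order of conditioning matters. In \cite{FPS} one conditions on an order statistic of the other keys, and then treats the $d$ hash values as uniform. Limited independence does not by itself justify this, since the order statistic depends on all the other keys. In our order the question does not arise.

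Discarding the rare event costs a factor that grows with $d$. To keep $c$ absolute, and so obtain $k=O(d/\epsilon^2)$, we approximate a step function by a polynomial on that event.

Several ingredients are known. Conditioning on the distinguished keys, and combining a tail bound with a polynomial approximation, is the plan of \cite{Indyk} and \cite{CHLW}, where the polynomial comes from inclusion--exclusion. Lemma~\ref{lem:step} is a form of the classical Chebyshev--Markov--Stieltjes bounds \cite[Section 2.5]{Akhiezer}. We prove it by induction in place of the usual Hermite interpolation. Benjamini, Gurel-Gurevich and Peled \cite{BGP} used those bounds to show that limited independence fools majority; see \cite{DGJSV} for general halfspaces. The polynomial $D^2$ below is an algebraic form of Fej\'er's kernel, and the moment bound is standard \cite{BR,Indyk}. What we add is a damping factor for this kernel, matched to the exact law of the count, which makes the error small \emph{relative} to $\binom kd/\binom nd$. None of the cited results is assumed.

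\subsection{Outline}
Section 2 fixes the definitions and notation. Section 3 proves the theorem. The appendix proves the moment bound and treats ties.

\section{Definitions}
We write $[u]=\{0,\dots,u-1\}$.

\begin{definition}
A random function $h$ into $[u]$, or into $[0,1)$, is \emph{$l$-wise independent} if its values on any set of at most $l$ keys are independent and uniform.
\end{definition}

\begin{definition}
$\RANK_j(h(X))$ is the $j$-th smallest of the values $h(x)$, $x\in X$, counted with multiplicity.
\end{definition}

\begin{definition}[\cite{FPS}]
Let $1\le d\le k$. A family of functions $[u]\to[u]$ is \emph{approximately} \dkmin{} \emph{independent with error $\epsilon$} if, for all $n>k$ and all disjoint $X,Y\subseteq[u]$ with $|X|=n-d$ and $|Y|=d$, a random member $h$ satisfies
\[
\Pr\big[\RANK_d(h(Y))<\RANK_{k-d+1}(h(X))\big]=(1\pm\epsilon)\binom kd\Big/\binom nd .
\]
\end{definition}

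Fix such $X$ and $Y$, and put
\[
m=n-d,\quad t=k-d,\quad s=d+1,\quad \delta=2\sqrt{\frac st},\quad
\rho=\frac{\binom kd}{\binom nd}=\prod_{i=1}^d\frac{t+i}{m+i}.
\]
Let $N=N(h)$ be the number of keys $x\in X$ with $h(x)\le\max h(Y)$. The event in the definition is exactly $N\le t$, so our goal is $\Pr[N\le t]=(1\pm\epsilon)\rho$.

\section{Construction}
As in \cite{FPS}, the construction is any $(3d+2)$-wise independent family. Until the two theorems at the end of this section, $h$ takes values in $[0,1)$. Lemma~\ref{lem:ties} will transfer the result to $[u]$. We assume throughout that $\delta\le\frac1{10}$.

Let $p=\max h(Y)$, and write $\Pr_p$ and $\E_p$ for conditioning on $p$. Let $B$ be the value of $N$ after the hash values of $X$ are redrawn fully at random. Given $p$, the variable $B$ is binomial with parameters $m$ and $p$.

\begin{lemma}\label{lem:random}
We have $\Pr[B\le t]=\rho$. Moreover, with $\theta=\sum_{i=1}^{d-1}\frac1{t+i}$,
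\[
\Pr[B=j]\le\frac dk\,\rho\,e^{\theta(j-t)}\qquad(0\le j\le m).
\]
\end{lemma}
\begin{proof}
After the redrawing, the $n$ keys are in uniformly random order. The event $B\le t$ says that $Y$ lies in the first $k$ positions, which has probability $\rho$. The event $B=j$ says that the last key of $Y$ is in position $j+d$. Hence
\[
\Pr[B=j]=\frac{\binom{j+d-1}{d-1}}{\binom nd}
=\frac dk\,\rho\prod_{i=1}^{d-1}\Big(1+\frac{j-t}{t+i}\Big).
\]
The factors are positive, and $1+z\le e^z$. \qed
\end{proof}

Define $\Delta=\big|\Pr_p[N\le t]-\Pr_p[B\le t]\big|$. By Lemma~\ref{lem:random},
\begin{equation}\label{eq:goal}
\big|\Pr[N\le t]-\rho\big|\le\E\Delta .
\end{equation}
We bound $\Delta$ using only the following consequence of independence.

\begin{lemma}\label{lem:match}
$\E_pf(N)=\E_pf(B)$ for every polynomial $f$ of degree at most $2s$.
\end{lemma}
\begin{proof}
Expand $f(N)$ into products of indicators of the events $h(x)\le p$, each over $j\le2s$ distinct keys of $X$. Together with $Y$ these are at most $3d+2$ keys, so their hash values are independent. Each product therefore has conditional expectation $p^j$, as it does for $B$. \qed
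\end{proof}

\subsection{Three blocks}
Let $v=mp/t$, so that $N$ and $B$ have conditional mean $tv$. Since $p$ is the maximum of $d$ independent uniform values, the density of $v$ on $[0,m/t]$ is
\begin{equation}\label{eq:density}
d\,(t/m)^d\,v^{d-1}\le\rho\,d\,v^{d-1}.
\end{equation}
The \emph{central block} is the event $C=\{1-\delta\le v\le\frac1{1-\delta}\}$. The two \emph{outer blocks} lie on either side of it. By \eqref{eq:density} and Bernoulli's inequality,
\begin{equation}\label{eq:central}
\Pr[C]\le\rho\big((1-\delta)^{-d}-(1-\delta)^d\big)\le 2d\,(10/9)^d\,\delta\rho .
\end{equation}
We will also use the binomial moment bound of Lemma~\ref{lem:moment}:
\begin{equation}\label{eq:moment}
\E_p(B-tv)^{2s}\le(\delta t)^{2s}\max\{v,1\}^s .
\end{equation}

\subsection{Bounding $\Delta$ on the outer blocks}

\begin{lemma}\label{lem:outer}
$\E[\Delta\,\mathbf 1_{\overline C}]\le\delta\rho$.
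\end{lemma}
\begin{proof}
By Lemma~\ref{lem:match}, the bound \eqref{eq:moment} holds for $N$ as well as $B$. Apply Markov's inequality to the events $N\le t$ and $B\le t$ if $v>1$, and to their complements if $v<1$. Each requires a deviation of at least $t|v-1|$ from the mean, so
\[
\Delta\le\frac{\delta^{2s}\max\{v,1\}^s}{(v-1)^{2s}} .
\]
By \eqref{eq:density}, and since $d-1+s=2s-2$,
\[
\E[\Delta\,\mathbf 1_{\overline C}]\le\rho\,d\,\delta^{2s}
\left(\int_0^{1-\delta}\frac{\mathrm dv}{(1-v)^{2s}}
+\int_{1/(1-\delta)}^\infty\frac{v^{2s-2}\,\mathrm dv}{(v-1)^{2s}}\right).
\]
The substitutions $z=1-v$ and $z=1-1/v$ turn both integrals into $\int_\delta^1z^{-2s}\,\mathrm dz$. This is at most $\delta^{1-2s}/(2d+1)$, and the lemma follows. \qed
\end{proof}

Since $\Delta\le1$, Lemma~\ref{lem:outer} and \eqref{eq:central} give
\begin{equation}\label{eq:fixed}
\E\Delta\le\big(1+2d\,(10/9)^d\big)\,\delta\rho .
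\end{equation}
This is all that is needed for $d=2$, or for any fixed $d$. The next two lemmas replace the factor in parentheses by an absolute constant.

\subsection{Bounding $\Delta$ on the central block}
Let $H$ be the indicator function of $(-\infty,t]$.

\begin{lemma}\label{lem:step}
Let $Q$ be a real polynomial with only real roots and with $Q(t)=1$. There is a polynomial $P$ with $\deg P\le\deg Q$ such that $|H-P|\le|Q|$ on $\mathbb R$.
\end{lemma}
\begin{proof}
We use induction on $\deg Q$. Write $Q$ as a product of linear factors, each equal to $1$ at $t$. If no root is below $t$, then $Q\ge1$ on $(-\infty,t]$, and $P=0$ works. If no root is above $t$, then $Q\ge1$ on $[t,\infty)$, and $P=1$ works.

Otherwise two factors $\ell_1,\ell_2$ have slopes of opposite signs. Then $\alpha\ell_1+(1-\alpha)\ell_2=1$ identically, for some $\alpha\in(0,1)$. Let $P_i$ be the polynomial obtained for $Q/\ell_i$, and put $P=\alpha\ell_1P_1+(1-\alpha)\ell_2P_2$. Then
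\[
|H-P|=\big|\alpha\ell_1(H-P_1)+(1-\alpha)\ell_2(H-P_2)\big|\le\alpha|Q|+(1-\alpha)|Q|=|Q| .
\]
\qed
\end{proof}

Suppose in addition that $Q\ge0$ and $\deg Q\le2s$. Lemma~\ref{lem:match}, applied to $P$ and then to $Q$, gives
\begin{equation}\label{eq:sandwich}
\Delta\le\E_pQ(N)+\E_pQ(B)=2\,\E_pQ(B).
\end{equation}
We now choose $Q$ to have a narrow peak at $t$, with a damping factor that cancels the exponential in Lemma~\ref{lem:random}.

\begin{lemma}\label{lem:inner}
$\E[\Delta\,\mathbf 1_C]\le161\,\delta\rho$.
\end{lemma}
\begin{proof}
Let $b$ be the odd integer with $\frac d2<b\le\frac d2+2$, and let $a=d+2-b\ge\frac d2$. Let $D(z)=\pm T_b(z)/(bz)$, where $T_b$ is the Chebyshev polynomial and the sign makes $D(0)=1$. Equivalently,
\[
D(\sin\phi)=\frac{\sin b\phi}{b\sin\phi}.
\]
So $D$ has degree $b-1$, leading coefficient $\pm2^{b-1}/b$, and the real roots $\pm\sin(i\pi/b)$ for $1\le i\le\frac{b-1}2$. From the displayed formula, and from pairing opposite roots, we get respectively
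\[
|D(z)|\le\min\{1,1/|bz|\}\quad(|z|\le1),\qquad |D(z)|\le|2z|^{b-1}\quad(|z|>1).
\]

Put $L=10\delta t$, $w=L/b$ and $\gamma=\theta L/(2a)$. Since $\theta\le d/t$, we have $0\le\gamma\le10\delta\le1$. Define $Q$ by
\[
Q(t+Lz)=D(z)^2\,(1-\gamma z)^{2a}.
\]
It is nonnegative, has only real roots, equals $1$ at $t$, and has degree at most $2(b-1+a)=2s$. So \eqref{eq:sandwich} applies. For $|z|\le1$ we have $0\le1-\gamma z\le e^{-\gamma z}$, and for $|z|>1$ we have $|1-\gamma z|\le|2z|$. Hence, for all $j$,
\[
Q(j)\le F(j)+\Big(\frac{2(j-t)}L\Big)^{2s},\quad\text{where}\quad
F(j)=e^{-\theta(j-t)}\min\Big\{1,\frac{w^2}{(j-t)^2}\Big\}
\]
and $F(t)=1$.

The first term does not depend on $p$, so we can average it over all $p$. By Lemma~\ref{lem:random},
\[
\E F(B)\le\frac dk\,\rho\Big(1+2\int_0^\infty\min\{1,w^2/z^2\}\,\mathrm dz\Big)=\frac dk\,(1+4w)\,\rho .
\]
For the second term, on $C$ we have $v\le\frac{10}9$ and $|v-1|\le\frac{10}9\delta$. By \eqref{eq:moment} and Minkowski's inequality,
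\[
\big(\E_p(B-t)^{2s}\big)^{1/(2s)}\le\delta t\sqrt{10/9}+\tfrac{10}9\,\delta t\le L/4 .
\]
So on $C$ the second term has conditional expectation at most $4^{-s}$.

Finally, combine \eqref{eq:sandwich} and \eqref{eq:central} with $w\le20\delta k/d$ and $2d/k\le\delta^2/2$:
\begin{align*}
\E[\Delta\,\mathbf 1_C]&\le2\,\E F(B)+2\cdot4^{-s}\Pr[C]\\
&\le\big(\delta^2/2+160\,\delta+d\,(5/18)^d\,\delta\big)\rho\le161\,\delta\rho .
\end{align*}
\qed
\end{proof}

We return to functions $[u]\to[u]$. Lemma~\ref{lem:ties} shows that this adds at most $2d/k\le\delta$ to the relative error. It needs the real-valued estimate for both $d$ and $d-1$, with the same $t$. Lowering $d$ only lowers $\delta$, so the bounds above supply both.

\begin{theorem}\label{thm:two}
Let $d=2$, $\epsilon\in(0,1)$ and $k\ge2+1200/\epsilon^2$. Every $8$-wise independent family of functions $[u]\to[u]$ is approximately \dkmin{} independent with error $\epsilon$.
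\end{theorem}
\begin{proof}
Here $\delta\le\epsilon/10$. By \eqref{eq:goal} and \eqref{eq:fixed}, the relative error for real values is at most $6\delta$ when $d\le2$. By Lemma~\ref{lem:ties}, the error over $[u]$ is at most $7\delta\le\epsilon$. \qed
\end{proof}

\begin{theorem}\label{thm:all}
Let $d\ge1$, $\epsilon\in(0,1)$ and $k\ge d+400^2(d+1)/\epsilon^2$. Every $(3d+2)$-wise independent family of functions $[u]\to[u]$ is approximately \dkmin{} independent with error $\epsilon$. In particular, this holds for every $l$-wise independent family when \eqref{eq:source} is satisfied with $c=100$.
\end{theorem}
\begin{proof}
Here $\delta\le\epsilon/200$. By \eqref{eq:goal} and Lemmas~\ref{lem:outer} and~\ref{lem:inner}, the relative error for real values is at most $162\delta$. By Lemma~\ref{lem:ties}, the error over $[u]$ is at most $163\delta\le\epsilon$.

For the last sentence, $l\ge3d+2\ge\frac52(d+1)$. So \eqref{eq:source} with $c=100$ gives
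\[
k-d>12\,l\,c^2/\epsilon^2-1\ge400^2(d+1)/\epsilon^2 .
\]
\qed
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:moment}
Let $B$ be binomial with mean $\mu$, let $s\ge1$ be an integer, and let $\nu\ge\max\{\mu,s\}$. Then $\E(B-\mu)^{2s}\le(4s\nu)^s$. Taking $\nu=t\max\{v,1\}$ gives \eqref{eq:moment}.
\end{lemma}
\begin{proof}
Let $\lambda=\sqrt{s/\nu}\le1$. Then
\[
\E e^{\pm\lambda(B-\mu)}\le\exp\big(\mu(e^{\pm\lambda}-1\mp\lambda)\big)\le e^{\nu\lambda^2}=e^s .
\]
Since $z^{2s}\le\big(\frac{2s}{e\lambda}\big)^{2s}e^{\lambda|z|}$ for all real $z$, the moment is at most
\[
2e^s\Big(\frac{2s}{e\lambda}\Big)^{2s}=2\Big(\frac{4s\nu}e\Big)^s\le(4s\nu)^s .
\]
\qed
\end{proof}

\begin{lemma}\label{lem:ties}
Fix $m$, $t$ and $\eta\in[0,1]$. Suppose that, whenever $|Y|=d'\in\{d-1,d\}$ and $d'\ge1$, every $(3d'+2)$-wise independent function into $[0,1)$ satisfies
\[
\Pr[N\le t]=(1\pm\eta)\prod_{i=1}^{d'}\frac{t+i}{m+i}.
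\]
Then, for $|Y|=d$, every $(3d+2)$-wise independent $h:[u]\to[u]$ satisfies
\[
(1-\eta-2d/k)\,\rho\le\Pr[N(h)\le t]\le(1+\eta)\,\rho .
\]
\end{lemma}
\begin{proof}
Let $g(x)=(h(x)+U_x)/u$, where the $U_x$ are fresh independent uniform values in $[0,1)$. Let $g'$ agree with $g$, except that $g'(y)=(g(y)+1/u)\bmod 1$ for $y\in Y$. Both $g$ and $g'$ are $(3d+2)$-wise independent functions into $[0,1)$.

We always have $N(g)\le N(h)$, which gives the upper bound. We also have $N(h)\le N(g')$ unless some $y\in Y$ wraps around, that is, $g'(y)<1/u$. Thus
\[
\Pr[N(h)\le t]\ge(1-\eta)\rho-\sum_{y\in Y}\frac1u\,\Pr\big[N(g')\le t\ \big|\ g'(y)<1/u\big].
\]
Given $g'(y)<1/u$, the function $g'$ is $(3d+1)$-wise independent on the other keys. Removing $y$ from $Y$ can only lower $N(g')$. So the case $d'=d-1$ bounds each conditional probability by $2\rho n/k$. For $d=1$ this bound is trivial, as $\rho n/k=1$. Since $n\le u$, the sum is at most $2d\rho/k$. \qed
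\end{proof}

\end{document}
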